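\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbf R}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of blow up in the hyperbolic Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Tan \cite{KT} introduced the hyperbolic Boussinesq system as an incompressible model of the Hou-Luo
scenario, and proved that it develops singularities by following a moving front. We give a direct proof of their theorem.
One estimate, on one patch of fluid during one interval of time, bounds the lifespan of the solution explicitly.
The argument applies to all non-negative data whose density is positive somewhere on the boundary.
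\end{abstract}

\maketitle

\section{Introduction}

Much of the work on singularities of the 3D Euler equation in the last decade goes back to the simulations of Luo and Hou
\cite{LH}. They observed an axi-symmetric flow in a cylinder whose vorticity grows violently at hyperbolic stagnation points
on the wall. Near the wall such a flow is modeled by the 2D Boussinesq system
\[
\partial_t\omega+(u\cdot\nabla)\omega=\partial_{x_1}\rho,\qquad
\partial_t\rho+(u\cdot\nabla)\rho=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega .
\]
Chen and Hou \cite{CH} have since given a long, computer-assisted proof of blow up in this geometry.
Simplified models remain useful because they let one see the mechanism by hand.

Several such models are based on the approximate formula for the velocity near a hyperbolic boundary point found by
Kiselev and \v{S}ver\'ak \cite{KS}. In one dimension, blow up for models of this kind was proved by Choi, Kiselev and
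Yao \cite{CKY} and by Kiselev and Yang \cite{KY}. In two dimensions, Hoang, Orcan-Ekmekci, Radosz and Yang \cite{HORY}
treated a compressible model by means of barriers. This paper concerns the incompressible model of Kiselev and Tan \cite{KT},
called the hyperbolic Boussinesq system. It is posed in the quadrant $D=\{x_1\ge0,\ x_2\ge0\}$ and reads
\begin{gather}
\partial_t\omega+(u\cdot\nabla)\omega=\frac{\rho}{x_1},\qquad
\partial_t\rho+(u\cdot\nabla)\rho=0,\qquad (\omega,\rho)|_{t=0}=(\omega_0,\rho_0),\label{sys}\\
u(x,t)=(-x_1,x_2)\,\Omega(x_1x_2,t),\qquad
\Omega(\eta,t)=\int_{\{y\in D:\ y_1y_2\ge\eta\}}\frac{\omega(y,t)}{|y|^2}\,dy.\label{bs}
\end{gather}

As in \cite{KT}, let $K_n$ consist of the compactly supported $f\in C^n(D)$ whose support lies at a distance
$\delta_f>0$ from the axis $x_1=0$, and put $\|f\|_{K_n}=\|f\|_{C^n(D)}+|\supp f|+\delta_f^{-1}$
(with $\delta_f=\infty$ if $f=0$). By $C([0,T],K_n)$ we mean the $K_n$-valued functions of $t\in[0,T]$ that are continuous in
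$C^n(D)$ and have $\|f(\cdot,t)\|_{K_n}$ bounded. Solutions are classical, that is, $C^1$ in $(x,t)$.
We prove the following two theorems from scratch.

\begin{theorem}\label{local}
Let $\omega_0,\rho_0\in K_n$, $n\ge1$. There is $T_b\in(0,\infty]$, bounded below in terms of $\|\omega_0\|_{K_n}$ and
$\|\rho_0\|_{K_n}$, such that \eqref{sys}, \eqref{bs} has a solution in $C([0,T],K_n)$ exactly when $T<T_b$.
This solution is unique.
\end{theorem}

\begin{theorem}\label{bu}
Let $\omega_0,\rho_0\in K_n$, $n\ge1$, be non-negative, and let $\rho_0$ be positive at some point of the axis $x_2=0$.
Then $T_b<\infty$, and as $t\to T_b$,
\begin{equation}\label{limits}
\Phi(0,t):=2\int_0^t\Omega(0,s)\,ds\to\infty,\qquad \int_0^t\|\omega(\cdot,s)\|_{L^\infty}\,ds\to\infty .
\end{equation}
\end{theorem}

For data lying in every $K_n$, take $\omega_0=0$ and let $\rho_0$ be a smooth bump of radius one centered at $(2,0)$.
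Both theorems are due to Kiselev and Tan, whose blow up argument is written for $\omega_0=0$.
What is new here is the proof.

The argument of \cite{KT} assumes that the solution is global and first shows, in logarithmic coordinates, that particles
travel arbitrarily far along their hyperbolas. This allows one to define a front, marking the hyperbola on which the fluid is
currently crossing the diagonal. The front may jump, so it is differentiated almost everywhere. It is then shown to satisfy an
integro-differential inequality whose solutions explode. Yang \cite{Y} follows the same scheme for a hyperbolic SQG model,
and we know of no other proof of Theorem~\ref{bu}.

We use no front, no large time asymptotics and no nonlinear differential inequality. Suppose that the solution exists on $[0,T]$.
Monotonicity alone provides a number $L$, a band of hyperbolas $x_1x_2\sim L^{-2}$, and a time interval of length
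$\tau\sim TL^{-1/2}$, such that the stretching factor of the flow on this band stays between $L$ and $2L$ during this
interval. A patch of dense fluid of area $\sim L^{-2}$ then sits at distance $\sim L^{-1}$ from the origin and gains
vorticity at rate $\sim L$. This raises the logarithm of the stretching factor by at least a multiple of $L\tau^2\sim T^2$.
But that logarithm has room to grow only by $\log2$, so $T$ is bounded.

Several ingredients are borrowed. The solution formulas along characteristics, the monotonicity, the logarithmic bound behind
the blow up criterion, and the insight that the fluid near the diagonal drives the growth all come from \cite{KT}.
Pairing a sequence of characteristics with geometrically converging times appears in \cite{CKY}, where it leads to a recursive
inequality. Selecting a scale at which a quantity fails to double is a standard device; compare the doubling lemma of \cite{PQS}.
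For local existence we replace the iteration scheme of \cite{KT} by an ODE in a Banach space. This is a version of the particle
trajectory method \cite[Chapter 4]{MB}, which is also used in \cite{Y}.

Section~\ref{prelims} proves Theorem~\ref{local} and shows that $T_b<\infty$ implies \eqref{limits}.
Section~\ref{regular}, which is not needed later, shows that the boundary condition on $\rho_0$ in Theorem~\ref{bu} is necessary.
The bound on $T_b$ is proved in Section~\ref{blowup}.

\section{Preliminaries}\label{prelims}

Let $S=\supp\omega_0\cup\supp\rho_0$ and $\delta=\min(1,\delta_{\omega_0},\delta_{\rho_0})$, and fix $R>1$ with
$S\subset[\delta,R]\times[0,R]$. Consider a solution in $C([0,T],K_n)$. Its supports have bounded area and stay away from the
origin. Hence $t\mapsto\Omega(\cdot,t)$ is continuous with values in the Banach space $Y$ of bounded continuous functions
on $[0,\infty)$. Define
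\[
\varphi(\eta,t)=\int_0^t\Omega(\eta,s)\,ds,\qquad \lambda=e^{\varphi},\qquad \psi(\eta,t)=\int_0^t\lambda(\eta,s)\,ds,
\]
and, for $a\in D$,
\begin{equation}\label{flow}
X_t(a)=\Big(\frac{a_1}{\lambda(a_1a_2,t)},\ a_2\,\lambda(a_1a_2,t)\Big).
\end{equation}
We call $\lambda$ the stretching factor. The map $X_t$ preserves the product of the coordinates, so replacing $\lambda$ by
$1/\lambda$ gives its inverse. It also preserves area: in the variables $r=a_1$, $\xi=a_1a_2$ we have $da=d\xi\,dr/r$,
and $X_t$ only rescales $r$ for each fixed $\xi$. The curves $t\mapsto X_t(a)$ are trajectories of $u$, and integrating
\eqref{sys} along them gives
\begin{equation}\label{lagr}
\rho(X_t(a),t)=\rho_0(a),\qquad \omega(X_t(a),t)=\omega_0(a)+\frac{\rho_0(a)}{a_1}\,\psi(a_1a_2,t).
\end{equation}
Substituting $y=X_t(a)$ in \eqref{bs}, we get
\begin{equation}\label{Om}
\Omega(\eta,t)=\int_{a_1a_2\ge\eta}\frac{\omega(X_t(a),t)}{|X_t(a)|^2}\,da
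=\int_\eta^\infty G\big(\xi,\varphi(\xi,t),\psi(\xi,t)\big)\,d\xi,
\end{equation}
where
\[
G(\xi,p,q)=\int_\delta^R\frac{\omega_0(r,\xi/r)+q\,\rho_0(r,\xi/r)/r}{r^2e^{-2p}+\xi^2r^{-2}e^{2p}}\,\frac{dr}{r}.
\]
The function $G$ is determined by the data, is of class $C^n$ on $[0,\infty)\times\R^2$, and vanishes for $\xi>R^2$.
Thus $(\varphi,\psi)$ solves the following ODE in $Y\times Y$:
\begin{equation}\label{ode}
\partial_t\varphi(\eta,t)=\int_\eta^\infty G\big(\xi,\varphi(\xi,t),\psi(\xi,t)\big)\,d\xi,\qquad
\partial_t\psi=e^{\varphi},\qquad (\varphi,\psi)|_{t=0}=0.
\end{equation}
This reduction can be reversed.

\begin{lemma}\label{converse}
If $(\varphi,\psi)$ solves \eqref{ode} on $[0,T]$, then \eqref{flow} and \eqref{lagr}, with $\lambda=e^\varphi$, define a
solution of \eqref{sys}, \eqref{bs} in $C([0,T],K_n)$.
\end{lemma}

\begin{proof}
The functions $\varphi,\psi$ are continuous in $(\eta,t)$. If they are $C^j$ with $j<n$, then so is
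$g(\eta,t)=G(\eta,\varphi,\psi)$, and so are $\partial_t\varphi=\int_\eta^\infty g\,d\xi$ and
$\partial_\eta\varphi=-\int_0^tg\,ds$. Hence $\varphi$ and $\psi=\int_0^te^\varphi ds$ are $C^{j+1}$, and by induction they are $C^n$.
The functions $\omega,\rho$ defined by \eqref{lagr} are therefore $C^n$ in $(x,t)$. As $\varphi$ is bounded, they are supported
in a fixed compact subset of $D\cap\{x_1>0\}$. The substitution \eqref{Om} shows that the $\Omega$ generated by $\omega$ equals
$\partial_t\varphi$. So the curves $X_t(a)$ are trajectories of $u$, and differentiating \eqref{lagr} in $t$ gives \eqref{sys}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The right side of \eqref{ode} is Lipschitz on bounded subsets of $Y\times Y$. By the Picard-Lindel\"of theorem, \eqref{ode} has a
unique maximal solution on an interval $[0,T_b)$, and this solution is unbounded if $T_b<\infty$. Together with the reduction
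above and Lemma~\ref{converse}, this proves everything except the lower bound on $T_b$.

Put $m(t)=\sup_\eta|\varphi(\eta,t)|$. Since $0\le\psi\le\int_0^te^{m(s)}ds$,
\begin{equation}\label{crit}
\text{if } T_b<\infty, \text{ then } m \text{ is unbounded on } [0,T_b).
\end{equation}
The vorticity is supported in $X_t(S)$, a set of area $|S|$ on which $|y|\ge\delta e^{-m(t)}$. Treating $|y|\ge1$ and $|y|<1$
separately, we find
\begin{equation}\label{log}
\int_{X_t(S)}\frac{dy}{|y|^2}\le|S|+\frac\pi2\Big(m(t)+\log\frac1\delta\Big)\le A\,(1+m(t)),
\end{equation}
where $A>0$ depends only on $|S|$ and $\delta$. Consequently,
\begin{equation}\label{gron}
m(t)\le A\int_0^t(1+m(s))\,\|\omega(\cdot,s)\|_{L^\infty}\,ds.
\end{equation}
As long as $t\le1$ and $m\le1$, formula \eqref{lagr} gives
$|\omega|\le W:=\|\omega_0\|_{L^\infty}+e\,\delta^{-1}\|\rho_0\|_{L^\infty}$, and so $m(t)\le2AWt$. Thus $m$ cannot reach $1$ before
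the time $(1+2AW)^{-1}$, and $T_b\ge(1+2AW)^{-1}$ by \eqref{crit}.
\end{proof}

From now on $\omega_0,\rho_0\ge0$. Then $\omega\ge0$ by \eqref{lagr}, so $\Omega$ is non-negative and non-increasing in $\eta$.
Therefore
\begin{equation}\label{mono}
\lambda(\eta,t)\ge1 \text{ is non-increasing in } \eta \text{ and non-decreasing in } t.
\end{equation}
In particular, $m(t)=\varphi(0,t)=\frac12\Phi(0,t)$. This yields a criterion of Beale-Kato-Majda type \cite{BKM}.

\begin{proposition}\label{bkm}
If $\omega_0,\rho_0\ge0$ and $T_b<\infty$, then \eqref{limits} holds.
\end{proposition}

\begin{proof}
The function $m$ is non-decreasing, so it tends to infinity by \eqref{crit}. This is the first limit. The second follows
because \eqref{gron} and Gronwall's lemma give
\[
\log(1+m(t))\le A\int_0^t\|\omega(\cdot,s)\|_{L^\infty}\,ds. \qedhere
\]
\end{proof}

\section{Density vanishing on the boundary}\label{regular}

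Theorem~\ref{bu} accounts for all non-negative data that blow up. To see this, we adapt an estimate made in
\cite[Section 3]{KT} for the case $\rho\equiv0$.

\begin{proposition}
If $\omega_0,\rho_0\in K_n$, $n\ge1$, are non-negative and $\rho_0(x_1,0)\equiv0$, then $T_b=\infty$.
\end{proposition}

\begin{proof}
We have $\rho_0(a)/a_1\le Ca_2$ for some constant $C$, and $\psi\le t\lambda$ by \eqref{mono}. So \eqref{flow} and \eqref{lagr} give
$\omega(y,t)\le\|\omega_0\|_{L^\infty}+Cty_2$. Using \eqref{log} and $\int_{X_t(S)}|y|^{-1}dy\le|S|+\pi/2$, we obtain
\[
m'(t)=\Omega(0,t)\le A\|\omega_0\|_{L^\infty}(1+m(t))+Ct\,(|S|+\pi/2).
\]
Hence $m$ is bounded on bounded time intervals, and $T_b=\infty$ by \eqref{crit}.
\end{proof}

\section{Finite time blow up}\label{blowup}

\begin{proof}[Proof of Theorem~\ref{bu}]
By continuity, there are $0<\alpha<\beta$ and $b,\mu>0$ such that
\[
\rho_0(a)\ge\mu\quad\text{whenever}\quad \alpha\le a_1\le\beta,\quad 0\le a_1a_2\le b.
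\]
Take any $T\in(0,T_b)$, and for $k=0,1,2,\dots$ set
\[
\eta_k=4^{-k}b,\qquad t_k=(1-2^{-k/2})\,T.
\]
The inequality $\lambda(\eta_k,t_k)\ge2^k$ holds for $k=0$. It fails for all large $k$, since its left side is at most
$\lambda(0,T)<\infty$. Fix the largest $k$ for which it holds, and write $L=2^k$. Then $\lambda(\eta_k,t_k)\ge L$ and
$\lambda(\eta_{k+1},t_{k+1})<2L$, so by \eqref{mono},
\begin{equation}\label{box}
L\le\lambda(\eta,t)\le2L\quad\text{for}\quad \eta_{k+1}\le\eta\le\eta_k,\quad t_k\le t\le t_{k+1}.
\end{equation}

Consider the particles starting in the patch
\[
E=\{a:\ \alpha\le a_1\le\beta,\ \ \eta_{k+1}\le a_1a_2\le\eta_k\},\qquad |E|=\frac{3b\log(\beta/\alpha)}{4L^2}.
\]
On $E$ we have $a_2\le b/(\alpha L^2)$. For $a\in E$ and $t_k\le t\le t_{k+1}$, inserting \eqref{box} into \eqref{flow} and
\eqref{lagr} gives
\[
|X_t(a)|\le\frac{\beta+2b/\alpha}{L},\qquad \omega(X_t(a),t)\ge\frac{\mu}{\beta}\,L\,(t-t_k).
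\]
Since $\omega\ge0$, we may keep only the contribution of $E$ in the first integral in \eqref{Om}. Thus
\[
\Omega(\eta_{k+1},t)\ge c\,L\,(t-t_k),\qquad\text{where}\quad c=\frac{3\mu b\log(\beta/\alpha)}{4\beta(\beta+2b/\alpha)^2}
\]
depends only on $\rho_0$. Integrate over $[t_k,t_{k+1}]$ and use \eqref{box} once more:
\[
\log2\ \ge\ \log\frac{\lambda(\eta_{k+1},t_{k+1})}{\lambda(\eta_{k+1},t_k)}
=\int_{t_k}^{t_{k+1}}\Omega(\eta_{k+1},t)\,dt\ \ge\ \frac c2\,L\,(t_{k+1}-t_k)^2=\frac c2\,(1-2^{-1/2})^2\,T^2.
\]
Hence $T\le5/\sqrt c$. As $T<T_b$ was arbitrary, $T_b\le5/\sqrt c$, and \eqref{limits} follows from Proposition~\ref{bkm}.
\end{proof}

\end{document}
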